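\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BONE}{\mathds 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Straight paths in $\Hom(\BZ^k,G)$]{Straight paths and the fundamental group of $\Hom(\BZ^k,G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez, Pettet and Souto proved that, for a compact Lie group $G$, the fundamental group of $\Hom(\BZ^k,G)$ at the trivial representation is $\pi_1(G)^k$. We give a short proof from textbook facts, by showing that every path issuing from the trivial representation can be deformed, with fixed endpoints, into an arc of a one-parameter subgroup.
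\end{abstract}
\maketitle

\section{Introduction}

Fix a compact Lie group $G$, not necessarily connected, and an integer $k\ge1$. We regard $\Hom(\BZ^k,G)$ as the subspace of $G^k$ formed by the tuples whose entries commute, and we base it at $\BONE=(1,\dots,1)$. The purpose of this note is to give an elementary proof of the following theorem \cite[Theorem 1.1]{GPS}.

\begin{thm}[G\'omez--Pettet--Souto]\label{main}
For every compact Lie group $G$ and every $k\ge 1$, the inclusion of $\Hom(\BZ^k,G)$ into $G^k$ induces an isomorphism
\[
\pi_1(\Hom(\BZ^k,G),\BONE)\cong\pi_1(G)^k,
\]
which is natural in $G$.
\end{thm}

The groups $\SO(3)$, $\SU(2)$ and $\U(2)$ were first treated by Torres-Giese and Sjerve \cite{TS}. The proof in \cite{GPS} is built on Baird's conjugation map $G/T\times_WT^k\to\Hom(\BZ^k,G)$, where $G$ is connected, $T$ is a maximal torus and $W$ is the Weyl group. It takes from \cite{Baird} that this map has connected fibers and that its image is the whole component of $\BONE$. Baird deduces the latter fact from the work on components in \cite{BFM,KS}; see also \cite[Section 2]{AGG}. A codimension estimate, a triangulation and a general position argument then show that the map is onto on $\pi_1$, which leads to the theorem for simply connected groups. The other groups are reached through the structure theorem for compact Lie groups and a covering lemma of Goldman. Adem and G\'omez \cite{AG} later adapted this method to finitely generated abelian groups, for $G$ a product of unitary, special unitary and symplectic groups.

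We work with paths instead. Let $\fg$ be the Lie algebra of $G$, and let $\CC\subset\fg^k$ be the set of tuples whose entries commute. Each $A=(A_1,\dots,A_k)\in\CC$ determines a path
\[
\lambda_A:[0,1]\to\Hom(\BZ^k,G),\qquad \lambda_A(t)=(e^{tA_1},\dots,e^{tA_k}),
\]
and we call such paths \emph{straight}.

\begin{thm}\label{straight}
Every path in $\Hom(\BZ^k,G)$ that starts at $\BONE$ is homotopic, with fixed endpoints, to a straight path.
\end{thm}

Theorem \ref{main} follows because the coordinates of a straight loop can be traversed one after another. The whole proof consists of four explicit homotopies, and it is the same for all $G$. It uses no resolution, Weyl group, triangulation or covering group. Nor does it need to know in advance what the component of $\BONE$ is. That description, which is the starting point in \cite{GPS}, comes out at the end, since the endpoints of straight paths are exactly the tuples lying in a torus:

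\begin{cor}[cf.\ {\cite[Lemma 4.2]{Baird}}]
A commuting tuple is in the path component of $\BONE$ if and only if some torus of $G$ contains all its entries.\qed
\end{cor}

Several ingredients are borrowed. Contracting loops one coordinate at a time, and exploiting that conjugation fixes $\BONE$, are ideas from \cite{GPS}. Conjugacy of maximal tori inside a centralizer is the tool with which Baird identifies the fibers of his map \cite[Section 3]{Baird}. Projection to the nearest point of an orbit is the usual device behind the slice theorem (see \cite{Bredon}), and replacing paths by broken geodesics is familiar from Morse theory. What we add is the straightening procedure that combines them, which we have not found in the literature.

In section \ref{sec-elementary} we straighten the paths made up of pieces of two elementary kinds, and we deal with straight loops. Section \ref{sec-general} reduces arbitrary paths to that case and concludes the proof. Section \ref{sec-examples} illustrates the argument with two examples.

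\medskip

\noindent{\bf Remark:} Beyond basic properties of Lie groups and of homotopies, we use the following three standard facts.
\begin{enumerate}
\item[(F1)] A compact Lie group $G$ is isomorphic to a closed subgroup of some $\U(n)$ \cite[Corollary 4.22]{Knapp}. For $u\in G$ close enough to $1$, the matrix $\log u=-\sum_{m\ge1}(1-u)^m/m$ lies in $\fg$ \cite[Chapter 3]{Hall}.
\item[(F2)] Any two maximal abelian subalgebras of the Lie algebra of a compact connected Lie group $H$ are conjugate under $H$ \cite[Theorem 4.34]{Knapp}.
\item[(F3)] An orbit $\CO$ of a linear action of $G$ on a Euclidean space is a compact smooth submanifold, and the orbit maps $G\to\CO$ are fiber bundles \cite[Section I.4]{BtD}. As for any compact smooth submanifold, there is $\varepsilon>0$ such that each point at distance less than $\varepsilon$ from $\CO$ has a unique nearest point in $\CO$, which depends continuously on it \cite[Section 2.3]{GP}.
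\end{enumerate}

\section{The piecewise elementary case}\label{sec-elementary}

Here we prove Theorem \ref{straight} for a special class of paths, and then determine when a straight loop is null-homotopic.

\medskip

Write $X=\Hom(\BZ^k,G)$, and use (F1) to view the elements of $G$ and $\fg$ as matrices. Products and exponentials of tuples are taken entry by entry, so that $\lambda_A(t)=e^{tA}$, and $G$ acts on tuples by simultaneous conjugation. We write $\alpha*\beta$ for the path $\alpha$ followed by the path $\beta$, and $\simeq$ for homotopy in $X$ with fixed endpoints. All our homotopies arise in the same way: since a cube is convex, a continuous map $F:[0,1]^m\to X$ sends any two paths with the same endpoints to homotopic paths.

\begin{defi}
Let $x\in X$. A \emph{rotation} starting at $x$ is a path
\[
t\mapsto g(t)\,x\,g(t)^{-1},
\]
where $g$ is a path in $G$ with $g(0)=1$. A \emph{segment} starting at $x$ is a path
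\[
t\mapsto x\,e^{tB},
\]
where $B\in\CC$ and every $B_i$ commutes with every $x_j$. Both are paths in $X$, and we call them \emph{elementary}. A finite concatenation of elementary paths is \emph{piecewise elementary}.
\end{defi}

The main observation is that a straight path absorbs an elementary one.

\begin{lem}\label{absorb}
If $A\in\CC$ and $\beta$ is an elementary path starting at $x=e^A$, then $\lambda_A*\beta$ is homotopic to a straight path.
\end{lem}

\begin{proof}
Suppose first that $\beta(t)=g(t)xg(t)^{-1}$ is a rotation, and consider
\[
F(s,t)=g(t)\,e^{sA}\,g(t)^{-1}.
\]
The sides $t=0$ and $s=1$ of this square are $\lambda_A$ and $\beta$. The side $s=0$ is constant, and the side $t=1$ is straight. Hence
\begin{equation}\label{rotate}
\lambda_A*\beta\simeq\lambda_{g(1)Ag(1)^{-1}}.
\end{equation}

Suppose now that $\beta(t)=xe^{tB}$ is a segment. Let $H$ be the identity component of the centralizer of $\{x_1,\dots,x_k\}$ in $G$. Its Lie algebra $\fh$ consists of the elements of $\fg$ that commute with every $x_j=e^{A_j}$. Thus the entries of $A$ span an abelian subalgebra of $\fh$, and so do the entries of $B$. Enlarging both to maximal ones and applying (F2), we find $h\in H$ such that the entries of $A'=hAh^{-1}$ and of $B$ all commute with each other.

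A path from $1$ to $h$ inside $H$ defines a rotation that stays constant at $x$. So \eqref{rotate} gives $\lambda_A\simeq\lambda_{A'}$, and $e^{A'}=x$. By the choice of $h$, the square
\[
F(s,t)=e^{sA'+tB}
\]
takes values in $X$. Its sides $t=0$ and $s=1$ are $\lambda_{A'}$ and $\beta$, and its diagonal is $\lambda_{A'+B}$. Therefore $\lambda_A*\beta\simeq\lambda_{A'}*\beta\simeq\lambda_{A'+B}$.
\end{proof}

Beginning with the constant path $\lambda_0$ and absorbing one piece at a time, we get:

\begin{cor}\label{piecewise}
Every piecewise elementary path starting at $\BONE$ is homotopic to a straight path.\qed
\end{cor}

For straight loops, the commutation relations are no obstacle to a contraction.

\begin{lem}\label{loops}
A straight loop that is null-homotopic in $G^k$ is null-homotopic in $X$.
\end{lem}

\begin{proof}
Let $\lambda_A$ be such a loop, so that each $\alpha_j(t)=e^{tA_j}$ is a null-homotopic loop in $G$. Let $\iota_j:G\to X$ send $g$ to the tuple with $g$ in position $j$ and $1$ elsewhere. The cube
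\[
F(t_1,\dots,t_k)=(e^{t_1A_1},\dots,e^{t_kA_k})
\]
takes values in $X$. Compare its diagonal with the edge path that raises $t_1,\dots,t_k$ from $0$ to $1$ in turn. Since $e^{A_j}=1$ for all $j$, we obtain
\[
\lambda_A\simeq(\iota_1\circ\alpha_1)*\dots*(\iota_k\circ\alpha_k).
\]
Each $\iota_j\circ\alpha_j$ is null-homotopic in $X$, because $\alpha_j$ is null-homotopic in $G$.
\end{proof}

\section{The general case}\label{sec-general}

It remains to see that, up to homotopy, there are no other paths to consider.

\begin{lem}\label{break}
Every path in $X$ is homotopic, with fixed endpoints, to a piecewise elementary path.
\end{lem}

\begin{proof}
Give $M_n(\BC)$ the Euclidean norm $\|a\|^2=\tr(a^*a)$, which is unchanged when $a$ is multiplied on either side by a unitary matrix. Then $G$ acts by conjugation on the Euclidean space $M_n(\BC)^k$ through linear isometries. Let $\CO\subset X$ be an orbit. Choose $\varepsilon\in(0,1)$ as in (F3), and so small that $\log u\in\fg$ whenever $u\in G$ and $\|u-1\|<\varepsilon$. Let $U$ be the set of points of $X$ at distance less than $\varepsilon$ from $\CO$, and let $r:U\to\CO$ be the nearest point map. As $\CO$ varies, the sets $U$ form an open cover of $X$. After subdividing, it is therefore enough to treat a path $\gamma$ contained in one such $U$.

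Let $y\in U$ and $z=r(y)$. Conjugation by an entry $y_i$ is an isometry that preserves $\CO$, and it fixes $y$ because the entries of $y$ commute. By uniqueness of the nearest point it also fixes $z$. Since $z\in X$ too, \emph{the $2k$ matrices $y_1,\dots,y_k,z_1,\dots,z_k$ all commute with each other}.

We have $\|z_i^{-1}y_i-1\|=\|y_i-z_i\|<\varepsilon$, so we may put
\[
B_i(y)=\log(z_i^{-1}y_i)\in\fg,\qquad i=1,\dots,k.
\]
These matrices depend continuously on $y$. As the logarithm is a power series, they commute with each other and with all the $y_j$ and $z_j$. Thus
\[
\tau_y(s)=r(y)\,e^{sB(y)}
\]
is a segment from $r(y)$ to $y$, and its reverse $\bar\tau_y(s)=ye^{-sB(y)}$ is a segment as well. The square $F(s,t)=\tau_{\gamma(t)}(s)$ shows that
\[
\gamma\simeq\bar\tau_{\gamma(0)}*(r\circ\gamma)*\tau_{\gamma(1)}.
\]
Finally, $r\circ\gamma$ is a path in $\CO$. It lifts through the bundle $G\to\CO$, $g\mapsto g\,r(\gamma(0))\,g^{-1}$, to a path starting at $1$, and so it is a rotation.
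\end{proof}

\begin{proof}[Proof of Theorems \ref{straight} and \ref{main}]
Lemma \ref{break} and Corollary \ref{piecewise} together give Theorem \ref{straight}.

Consider the homomorphism $\pi_1(X,\BONE)\to\pi_1(G^k,\BONE)=\pi_1(G)^k$ induced by the inclusion. It is surjective because $X$ contains each of the $k$ factors $\iota_j(G)$ of $G^k$. By Theorem \ref{straight}, an element of its kernel is represented by a straight loop, and by Lemma \ref{loops} this loop is null-homotopic in $X$. So the homomorphism is an isomorphism. It is natural because, for a continuous homomorphism $f:G\to G'$, the induced map $\Hom(\BZ^k,G)\to\Hom(\BZ^k,G')$ is the restriction of $f\times\dots\times f$.
\end{proof}

\section{Examples and further remarks}\label{sec-examples}

The inverse of the isomorphism just obtained is $(\iota_j)_*$ on the $j$-th factor of $\pi_1(G)^k$. It is therefore the same map as the isomorphism $h_G$ of \cite[Section 3]{GPS}. We close with two examples, which show the role of the element $h$ in Lemma \ref{absorb} and the role of the base point.

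\medskip

\noindent{\bf Example 1:} View $G=\SU(2)$ as the unit quaternions and let $k=2$. The straight path given by $A=(\pi\mathbf i,\pi\mathbf i)$ ends at $x=(-1,-1)$. Continue it by the segment given by $B=(\theta\mathbf j,0)$, with $\theta\neq0$. The entries of $A+B$ do not commute, so the corner at $x$ cannot be cut directly. However, $H=G$ here, and the first path can be swung around its two endpoints until it is given by $A'=(\pi\mathbf j,\pi\mathbf j)$. The concatenation is then homotopic to the straight path given by $((\pi+\theta)\mathbf j,\pi\mathbf j)$. The element $h$ stays far from $1$ however small $\theta$ is. Only the connectedness of $H$ matters.

\medskip

\noindent{\bf Example 2:} Let $G=\SO(3)$ and
\[
x=\bigl(\diag(1,-1,-1),\ \diag(-1,1,-1)\bigr).
\]
The centralizer of $x$ is the group $V$ of diagonal matrices in $G$, of order four. Hence every segment starting on the orbit $\CO$ of $x$ is constant, and in the proof of Lemma \ref{break} we have $U=\CO$. It follows that $\CO\cong\SO(3)/V$ is a component of $\Hom(\BZ^2,\SO(3))$, as is known from \cite{TS}. Its fundamental group is the quaternion group of order eight, whereas $\pi_1(G)^2$ has order four. The step that fails for this base point is \eqref{rotate}, which depends on the base point being fixed by conjugation. More examples of this kind are given in \cite[Section 4]{GPS}.

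\begin{thebibliography}{99}

\bibitem{AG}
A.~Adem and J.~M. G\'omez, \emph{On the structure of spaces of commuting elements in compact Lie groups}, arXiv:1203.5439.

\bibitem{AGG}
A.~Adem, J.~M. G\'omez and S.~Gritschacher, \emph{On the second homotopy group of spaces of commuting elements in Lie groups}, arXiv:2009.09045.

\bibitem{Baird}
T.~Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{BFM}
A.~Borel, R.~Friedman and J.~W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{GPS}
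J.~M. G\'omez, A.~Pettet and J.~Souto, \emph{On the fundamental group of $\Hom(\BZ^k,G)$}, Math. Z. \textbf{271} (2012), 33--44; arXiv:1006.3055.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem{Hall}
B.~C. Hall, \emph{Lie groups, Lie algebras, and representations}, second edition, Graduate Texts in Mathematics 222, Springer, 2015.

\bibitem{KS}
V.~G. Kac and A.~V. Smilga, \emph{Vacuum structure in supersymmetric Yang--Mills theories with any gauge group}, in: The many faces of the superworld, World Scientific, 2000.

\bibitem{Knapp}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Progress in Mathematics 140, Birkh\"auser, 2002.

\bibitem{TS}
E.~Torres-Giese and D.~Sjerve, \emph{Fundamental groups of commuting elements in Lie groups}, Bull. Lond. Math. Soc. \textbf{40} (2008), 65--76.

\end{thebibliography}

\end{document}
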